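\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}

\title{Equal distances in sparse sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $E\subseteq\rr^n$ be a Borel set of Hausdorff dimension $s$, where $s>5/4$ if $n=2$ and $s>n^2/(2n-1)$ if $n\ge3$. We prove that, for a set of lengths $t$ of positive measure, $E$ has a non-empty subset in which every point lies at distance exactly $t$ from a positive-dimensional set of other points. Thus $E$ contains isosceles triangles, and every countable tree with all edges of the same length. The previous threshold for such configurations was $(n+1)/2$. For planar sets with equal Hausdorff and packing dimension, $s>1$ suffices, and this is sharp. We also show that the threshold for isosceles triangles never exceeds the threshold in the pinned Falconer problem.
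\end{abstract}

\tableofcontents

\bigskip
\noindent\emph{Keywords and phrases:} Finite point configurations, isosceles triangles, distance graphs, pinned distances, slicing, Hausdorff dimension

\noindent\emph{Mathematics Subject Classification:} 28A78, 28A75, 42B10

\section{Introduction}

This paper concerns configurations that a subset of $\rr^n$ must contain because of its Hausdorff dimension alone. For configurations satisfying a linear equation, even full dimension is not enough. Keleti \cite{Keleti} constructed compact subsets of $\rr$ of dimension $1$ without three-term progressions. In the plane we have the following.

\begin{theorem}[Maga \cite{Maga}]\label{maga}
There are compact sets in $\rr^2$ of dimension $2$ containing no parallelogram, and others containing no similar copy of a given triangle.
\end{theorem}

Chan, {\L}aba and Pramanik \cite{CLP} recovered these configurations under a quantitative Fourier decay hypothesis. They also recorded a question of Maga: must a compact planar set of dimension $2$ contain the vertices of an isosceles triangle? The equation $|x-y|=|x-z|$ is not linear, and the answer is affirmative without any Fourier decay.

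\begin{theorem}[Bennett, Iosevich and Taylor \cite{BIT}; Iosevich and Taylor \cite{IT}]\label{bit}
Let $E\subseteq\rr^n$ be compact, with $n\ge2$ and $\dim_H E>(n+1)/2$. Given a finite tree, there is an interval of lengths $t$ for which $E$ contains a copy of the tree with all edges of length $t$.
\end{theorem}

In the other direction, M\'ath\'e's theorem on polynomial patterns \cite{Mathe} gives compact sets of dimension $n/2$ with no isosceles triangle. These are the two exponents that Falconer originally obtained in the distance set problem. There the gap has now been closed: dimension greater than $n/2$ forces a distance set of positive measure \cite{OpenAI,ILLLR}. The pinned distance problem has also been taken well below $(n+1)/2$ \cite{Liu19,DZ,GIOW,DORZ,Liu26}; see also \cite{GLW}.

Ou and Taylor \cite{OT} used pinned distance theorems to show that the vectors of edge lengths of a tree in $E$ form a set of positive measure. That statement says nothing about equal lengths, because the diagonal is a null set. Finding an isosceles triangle means showing that one of the maps $y\mapsto|x-y|$ is not injective on $E$, and a large image does not guarantee this. For instance, the graph of a continuous function on $[0,1]$ can have dimension $2$, yet it projects injectively onto $[0,1]$. Level sets of these maps have been studied through Sobolev estimates \cite{IL,GPPP}, which for centres in $E$ again require dimension above $(n+1)/2$.

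We show that pinned distance theorems do force large level sets, once they are applied to a suitable family of thinner subsets of $E$. This lowers the threshold for equal distances below $(n+1)/2$ in every dimension.

\subsection{Notation and definitions}

Throughout, $n\ge2$. We write $d_x(y)=|x-y|$ and $S(x,t)=\{y:|x-y|=t\}$. Lebesgue measure on $\rr$ is denoted by $|\cdot|$ or $dt$, and packing dimension by $\dim_P$. The push-forward of a measure $\mu$ by a map $f$ is $f_*\mu$. The $a$-energy of $\mu$ is
\[
I_a(\mu)=\iint|y-y'|^{-a}\,d\mu(y)\,d\mu(y').
\]

\begin{definition}
A compactly supported probability measure $\mu$ is \emph{$s$-dimensional} if $\mu(B(x,r))\le Cr^s$ for some $C$ and all $x,r$.
\end{definition}

Such a measure has $I_a(\mu)<\infty$ for $a<s$. By Frostman's lemma, a Borel set of dimension greater than $s$ contains the support of one. Conversely, a set of positive measure for a measure of finite $a$-energy has dimension at least $a$ \cite[Chapter 8]{Mattila}.

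\begin{definition}
The \emph{pinned threshold} $\alpha_n$ is the infimum of those $\alpha$ for which every compact $F\subseteq\rr^n$ with $\dim_HF>\alpha$ contains a point $x$ with $|d_x(F)|>0$.
\end{definition}

The pinned Falconer conjecture asserts that $\alpha_n=n/2$. It is known that $\alpha_2\le5/4$ \cite{GIOW}, and that $\alpha_n\le\frac n2+\frac14-\frac1{8n+4}$ for $n\ge3$ \cite{DORZ}.

\begin{definition}
A \emph{copy} of a graph in $E$ is an injective map from its vertices into $E$. The copy has \emph{gap} $t$ if adjacent vertices go to points at distance $t$.
\end{definition}

\subsection{The main results}

\begin{theorem}\label{main}
Let $E\subseteq\rr^n$ be a Borel set with $\dim_HE=s$. Assume one of the following, and define $\gamma_0$ accordingly:
\begin{enumerate}[(a)]
\item $n=2$ and $s>5/4$, with $\gamma_0=(4s-5)/3$;
\item $n\ge3$ and $s>n^2/(2n-1)$, with $\gamma_0=(2-\frac1n)s-n$;
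\item $n=2$ and $s=\dim_PE>1$, with $\gamma_0=s-1$.
\end{enumerate}
Let $0<\gamma<\gamma_0$. Then for every $t$ in a set of positive Lebesgue measure there is a non-empty Borel set $Y_t\subseteq E$ such that
\begin{equation}\label{core}
\dim_H\bigl(Y_t\cap S(x,t)\bigr)\ge\gamma\qquad\text{for every }x\in Y_t.
\end{equation}
\end{theorem}

The threshold in (c) is sharp. Keleti's set, placed on a line in $\rr^2$, has Hausdorff and packing dimension $1$, and none of its points is equidistant from two others. In case (c), and also when $s=n$, the number $\gamma_0$ equals the dimension $s-1$ predicted by Marstrand's slicing theorem.

For spheres with a single centre, we need nothing beyond the definition of $\alpha_n$.

\begin{theorem}\label{second}
Let $E\subseteq\rr^n$ be a Borel set, and let $0<\gamma<\dim_HE-\alpha_n$. Then there is $x\in E$ such that
\[
\{t>0:\ \dim_H(E\cap S(x,t))\ge\gamma\}
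\]
is not a Lebesgue null set.
\end{theorem}

So the same threshold $\alpha_n$ governs whether many spheres about some point of $E$ meet $E$ at all, and whether many meet it in a set of positive dimension.

We do not reach the exponent $n/2$ for general sets, and we prove no new Fourier-analytic estimate. The contribution is the passage from distance estimates to exact equalities between distances. The estimates that we quote are stated in Theorem \ref{quoted}.

\subsection{Examples}

The following consequences are proved in Section \ref{examples}.

\begin{corollary}\label{iso}
Every Borel set $E\subseteq\rr^n$ with $\dim_HE>\alpha_n$ contains the vertices of a non-degenerate isosceles triangle. In particular, this holds for planar sets of dimension greater than $5/4$. It also holds for planar sets with $\dim_HE=\dim_PE>1$.
\end{corollary}

The critical dimension in Maga's question therefore lies between $n/2$ and $\alpha_n$. The pinned Falconer conjecture would imply that M\'ath\'e's example is optimal.

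\begin{corollary}\label{trees}
Let $E$ and $\gamma$ be as in Theorem \ref{main}, and let $s'<s$. For all $t$ in a set of positive measure, $E$ contains a copy with gap $t$ of every countable tree. For a tree with $k$ edges, these copies form a subset of $\rr^{n(k+1)}$ of dimension at least $s'+k\gamma$.
\end{corollary}

In case (c) this bound approaches $(k+1)s-k$, the value obtained by counting one equation for each edge. The ratios of the edge lengths can also be prescribed.

\begin{corollary}\label{ratios}
Let $E$ be as in Theorem \ref{main}, and fix a finite tree. There is $\eta>0$ such that, for any numbers $r_e\in(1-\eta,1+\eta)$ indexed by the edges, $E$ contains a copy of the tree with edge lengths $r_et$ for all $t$ in a set of positive measure.
\end{corollary}

By Theorem \ref{maga}, no dimension forces equilateral cycles of length $3$ or $4$ in the plane. Long cycles behave differently, although here we need the larger exponent.

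\begin{corollary}\label{cycles}
Let $E\subseteq\rr^n$ be a Borel set with $\dim_HE>(n+1)/2$. For all sufficiently large $L$, and all $t$ in a set of positive measure, $E$ contains a copy with gap $t$ of every graph obtained from a finite graph by replacing each edge by a path of $2L$ edges.
\end{corollary}

Compare Greenleaf, Iosevich and Pramanik \cite{GIP}, who found even cycles of constant gap when $n\ge4$ and $\dim_HE>(n+3)/2$.

\subsection{Outline of proof}

Let $\mu$ be a Frostman measure on $E$. In Section \ref{labelling} we give each point $y$ a random binary label $h(y)$, using about $\gamma$ digits for each dyadic scale. The fibres of $h$ split $\mu$ into measures $\mu_\omega$ that have lost no more than $\gamma$ in dimension. Testing dimension against random sets of known codimension is a classical idea, found in work of Hawkes \cite{Hawkes} and Peres \cite{Peres}; the fibres of $h$ form a family of such sets.

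If $\gamma$ is small enough, a pinned distance theorem still applies to each $\mu_\omega$. Hence the pair $(|x-y|,h(y))$ has an absolutely continuous law. Now condition on the first coordinate instead of the second. On almost every sphere, the label is still absolutely continuous with respect to coin tossing. A set of dimension less than $\gamma$ receives too few labels for this to happen.

Section \ref{ac} supplies the absolute continuity, and Section \ref{slicing} carries out this argument. There we also use the symmetry of $\mu\times\mu$ to pass from one centre to a set in which every point is a good centre for the same radius.

\section{A random labelling}\label{labelling}

After a similarity, we may assume that the measure $\mu$ to be labelled is supported in $[0,1)^n$. Fix $\gamma>0$ and put $b_k=\lfloor\gamma k\rfloor$. Let $\lambda$ be the fair coin-tossing measure on $\Omega=\{0,1\}^{\mathbb N}$.

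To each half-open dyadic subcube of $[0,1)^n$ of side $2^{-k}$, $k\ge1$, attach a uniformly random binary word of length $b_k-b_{k-1}$. The words are independent, and may be empty. For $y\in[0,1)^n$, let $h(y)\in\Omega$ be the concatenation of the words on the cubes containing $y$, in decreasing order of size. Let $h_k(y)$ consist of its first $b_k$ digits. Then $h$ is Borel, and $h_k$ is constant on dyadic cubes of side $2^{-k}$.

Suppose that the smallest dyadic cube containing $y\ne y'$ has side $2^{-j}$. Then $|y-y'|\le\sqrt n\,2^{-j}$, so that
\begin{equation}\label{collision}
\mathbb P\bigl(h_k(y)=h_k(y')\bigr)=2^{b_{\min(j,k)}-b_k}\le n^{\gamma/2}\,2^{-b_k}|y-y'|^{-\gamma}.
\end{equation}

\begin{lemma}\label{small}
Let $N\subseteq[0,1)^n$ have $\dim_HN<\gamma$.
\begin{enumerate}[(i)]
\item For every choice of the words, $h(N)$ is contained in a $\lambda$-null Borel set.
\item If $x\in[0,1)^n$ has positive distance from $N$, then almost surely $h(x)\notin h(N)$.
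\end{enumerate}
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, cover $N$ by dyadic cubes $Q_i$ of sides $2^{-k_i}$, each containing a point $y_i\in N$, with $\sum_i2^{-\gamma k_i}<\varepsilon$. The set $h(Q_i)$ lies in a cylinder of measure $2^{-b_{k_i}}\le2\cdot2^{-\gamma k_i}$. This gives (i).

If $h(x)\in h(N)$, then $h_{k_i}(x)=h_{k_i}(y_i)$ for some $i$. By \eqref{collision}, this has probability at most $2n^{\gamma/2}\operatorname{dist}(x,N)^{-\gamma}\varepsilon$. This gives (ii).
\end{proof}

\begin{lemma}\label{fibres}
Let $\mu$ be $b$-dimensional, and let $a>0$ satisfy $a+\gamma<b$. Almost surely there is a Borel family of finite measures $\mu_\omega$ such that
\[
\mu=\int_\Omega\mu_\omega\,d\lambda(\omega)
\]
and, for $\lambda$-almost every $\omega$, the measure $\mu_\omega$ is carried by $h^{-1}(\omega)$ and has finite $a$-energy.
\end{lemma}

\begin{proof}
Let $\mu_{\omega,k}$ be $2^{b_k}$ times the restriction of $\mu$ to the set where $h_k$ agrees with the first $b_k$ digits of $\omega$. Then
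\[
J_k:=\int I_a(\mu_{\omega,k})\,d\lambda(\omega)
=2^{b_k}\iint\frac{\mathbf 1_{\{h_k(y)=h_k(y')\}}}{|y-y'|^a}\,d\mu(y)\,d\mu(y').
\]
By \eqref{collision}, $\mathbb EJ_k\le n^{\gamma/2}I_{a+\gamma}(\mu)<\infty$. Fatou's lemma shows that $\liminf_kJ_k<\infty$ almost surely. Fix such a labelling.

The total masses $Z_k(\omega)$ of $\mu_{\omega,k}$ form the martingale of densities of $h_*\mu$ on cylinders. Since $Z_k(\omega)^2\le n^{a/2}I_a(\mu_{\omega,k})$, this martingale is bounded in $L^2(\lambda)$ along a subsequence, and therefore along the whole sequence. Thus $h_*\mu=Z\lambda$ for some $Z\in L^2(\lambda)$.

Define $\mu_\omega$ to be $Z(\omega)$ times the conditional distribution of $\mu$ given $h=\omega$. These measures integrate to $\mu$, and almost every one is carried by its fibre. For continuous $\phi$, the function $\int\phi\,d\mu_{\omega,k}$ is the conditional expectation of $\int\phi\,d\mu_\omega$ given the first $b_k$ digits. Martingale convergence, applied to a countable dense family of $\phi$, gives $\mu_{\omega,k}\to\mu_\omega$ weakly for almost every $\omega$. Energy is lower semicontinuous under weak convergence, so
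\[
\int I_a(\mu_\omega)\,d\lambda(\omega)\le\liminf_kJ_k<\infty.\qedhere
\]
\end{proof}

\section{Absolutely continuous distance measures}\label{ac}

We quote three pinned distance theorems in the form in which they are proved. Here $\|\cdot\|$ is the total variation norm.

\begin{theorem}\label{quoted}
Let $\mu$ be $a$-dimensional and $\nu$ be $b$-dimensional, with disjoint supports. Assume one of the following:
\begin{enumerate}[(a)]
\item $n=2$, $b>1$ and $3a+b>5$;
\item $n\ge3$, $n/2<b<n$ and $a+\frac{n-1}{n}b>n$;
\item $n=2$, $a>1$, and for some $s>1$ we have $b>s-\varepsilon$, while $\supp\nu$ has upper Minkowski dimension less than $s+\varepsilon$. Here $\varepsilon=\varepsilon(a,s)>0$ is sufficiently small.
\end{enumerate}
Then there is $g\in L^2(\nu\times dt)$ such that
\begin{equation}\label{goodbad}
\int\bigl\|(d_x)_*\mu-g(x,t)\,dt\bigr\|\,d\nu(x)<\frac1{100}.
\end{equation}
\end{theorem}

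Part (a) consists of the $L^1$ bound for the bad part and the $L^2$ bound for the good part in Guth, Iosevich, Ou and Wang \cite[Propositions 2.1 and 2.2]{GIOW}. The version with two exponents is recorded in \cite[Section 3.1]{Liu26}. Part (b) is Liu's $L^2$ method \cite{Liu19} combined with the spherical average estimate of Du and Zhang \cite{DZ}; in that case the left side of \eqref{goodbad} is zero. Part (c) is due to Liu \cite[Proposition 3.2 and Sections 4--5]{Liu26}.

A localization removes the error in \eqref{goodbad}.

\begin{definition}
A measure $\nu$ is \emph{$a$-admissible} if, for every compactly supported finite measure $\mu$ of finite $a$-energy, $(d_x)_*\mu$ is absolutely continuous for $\nu$-almost every $x$.
\end{definition}

\begin{proposition}\label{admissible}
If $\nu$ and $a$ satisfy one of the conditions of Theorem \ref{quoted}, then $\nu$ is $a$-admissible.
\end{proposition}

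\begin{proof}
If $I_a(\mu)<\infty$, then the potential $\int|y-y'|^{-a}d\mu(y')$ is finite for $\mu$-almost every $y$. The restriction of $\mu$ to a set where it is at most $M$ gives each ball of radius $r$ mass at most $M(2r)^a$. Thus $\mu$ is a countable sum of multiples of $a$-dimensional measures, and we may assume that $\mu$ is $a$-dimensional.

Let
\[
N_x=\Bigl\{t:\ \limsup_{j\to\infty}2^j\,(d_x)_*\mu\bigl([t-2^{-j},t+2^{-j}]\bigr)=\infty\Bigr\}.
\]
This set is Lebesgue null and carries the singular part of $(d_x)_*\mu$. It suffices to show that the Borel set $B=\{(x,y):|x-y|\in N_x\}$ is null for $\nu\times\mu$.

Suppose it is not. The diagonal is null, since $\mu$ has no atoms. By dyadic differentiation, there are cubes $Q,Q'$ with disjoint closures such that
\[
(\nu\times\mu)\bigl(B\cap(Q\times Q')\bigr)>\tfrac12\nu(Q)\mu(Q')>0.
\]
The normalized restrictions $\nu'$ and $\mu'$ to $Q$ and $Q'$ satisfy the hypotheses of Theorem \ref{quoted}. Since every $N_x$ is Lebesgue null, \eqref{goodbad} gives
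\[
\tfrac12<\int (d_x)_*\mu'(N_x)\,d\nu'(x)<\tfrac1{100},
\]
a contradiction.
\end{proof}

\section{Slicing sparse sets by spheres}\label{slicing}

Let $x$ and $y$ be independent with distribution $\mu$. Let $\sigma$ be the distribution of $(x,|x-y|)$, and let $\mu_{x,t}$ be a Borel version of the conditional distribution of $y$ given this pair. Since $(y,|x-y|)$ also has distribution $\sigma$,
\begin{equation}\label{stationary}
\int\mu_{x,t}\{y:(y,t)\in B\}\,d\sigma(x,t)=\sigma(B)
\end{equation}
for every Borel set $B$.

\begin{proposition}\label{key}
Suppose that $\mu$ is $b$-dimensional and $a$-admissible, where $a>0$ and $0<\gamma<b-a$. Then $d\sigma=p(x,t)\,d\mu(x)\,dt$ for some function $p$. Moreover, there is a Borel set $G\subseteq\supp\mu\times(0,\infty)$ with $\sigma(G)=1$ such that, for every $(x,t)\in G$:
\begin{enumerate}[(a)]
\item $\mu_{x,t}$ is carried by $S(x,t)\cap\supp\mu$;
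\item $\mu_{x,t}$ vanishes on every set of Hausdorff dimension less than $\gamma$;
\item $(y,t)\in G$ for $\mu_{x,t}$-almost every $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a labelling $h$ satisfying Lemma \ref{fibres}. We claim that the distribution of $(x,|x-y|,h(y))$ is absolutely continuous with respect to $\mu\times dt\times\lambda$.

Let $W$ be a Borel null set for this product, and put $W_{x,\omega}=\{t:(x,t,\omega)\in W\}$. The probability that our triple lies in $W$ is
\[
\int_\Omega\int (d_x)_*\mu_\omega(W_{x,\omega})\,d\mu(x)\,d\lambda(\omega).
\]
For almost every $\omega$, the set $W_{x,\omega}$ is Lebesgue null for $\mu$-almost every $x$. Also $\mu_\omega$ has finite $a$-energy, so admissibility makes $(d_x)_*\mu_\omega$ absolutely continuous for $\mu$-almost every $x$. The integral therefore vanishes, proving the claim.

Let $q(x,t,\omega)$ be the resulting density. Then $\sigma$ has density $p=\int q\,d\lambda$. By uniqueness of conditional distributions,
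\begin{equation}\label{labelac}
h_*\mu_{x,t}=\frac{q(x,t,\cdot)}{p(x,t)}\,\lambda
\end{equation}
for $\sigma$-almost every $(x,t)$. Choose a Borel set $G_0\subseteq\supp\mu\times(0,\infty)$ of full $\sigma$-measure on which (a) and \eqref{labelac} hold. Property (b) holds on $G_0$ by \eqref{labelac} and Lemma \ref{small}(i).

To obtain (c), define
\[
G_{j+1}=\bigl\{(x,t)\in G_j:\ \mu_{x,t}\{y:(y,t)\in G_j\}=1\bigr\}.
\]
By \eqref{stationary} and induction, $\sigma(G_j)=1$ for all $j$. The set $G=\bigcap_jG_j$ has all three properties.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
We first find a $b$-dimensional, $a$-admissible measure $\mu$ supported in $E$, with $a+\gamma<b$. The exponent $b<s$ can be taken arbitrarily close to $s$.

In cases (a) and (b), the inequality $\gamma<\gamma_0$ allows us to choose $b$ close to $s$, and then $a$, so that respectively
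\[
\frac{5-b}{3}<a<b-\gamma,\qquad\qquad n-\frac{n-1}{n}\,b<a<b-\gamma.
\]
Let $\mu$ be any $b$-dimensional measure supported in $E$.

In case (c), choose $1<a<s-\gamma$, and let $\varepsilon=\varepsilon(a,s)$ be as in Theorem \ref{quoted}. Take $\max(s-\varepsilon,a+\gamma)<b<s$ and a $b$-dimensional measure supported in $E$. Since $\dim_PE=s$, countably many compact sets of upper Minkowski dimension less than $s+\varepsilon$ cover $E$. Let $\mu$ be the normalized restriction to one of them that has positive measure.

In each case $\mu$ is $a$-admissible by Proposition \ref{admissible}. Take $G$ from Proposition \ref{key}, and put
\[
Y_t=\{x:(x,t)\in G\},\qquad T=\{t:\mu(Y_t)>0\}.
\]
Since $\sigma(G)=1$ and $\sigma\ll\mu\times dt$, we have $|T|>0$. For $t\in T$ and $x\in Y_t$, properties (a) and (c) of $G$ show that $\mu_{x,t}$ gives full mass to $Y_t\cap S(x,t)$. Property (b) now gives \eqref{core}.
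\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Choose $a>\alpha_n$ and $b$ with $a+\gamma<b<\dim_HE$. Let $\mu$ be $b$-dimensional with support $K\subseteq E$. Suppose, for a contradiction, that for every $x\in K$ we have $\dim_H(K\cap S(x,t))<\gamma$ for almost every $t>0$.

Regarding $h$ as a point of the probability space of labellings, consider
\[
W=\bigl\{(h,x,t):\ x\in K,\ t>0,\ h(x)\in h(K\cap S(x,t))\bigr\}.
\]
This is a projection of a Borel set, so it is universally measurable. For each $x\in K$ and almost every $t$, its section has probability zero by Lemma \ref{small}(ii). Hence $W$ is null for $\mathbb P\times\mu\times dt$.

By Fubini's theorem, we can fix a labelling satisfying Lemma \ref{fibres}, and a Borel set $X\subseteq K$ with $\mu(X)=1$, such that
\begin{equation}\label{nullfibre}
\bigl|d_x\bigl(K\cap h^{-1}(h(x))\bigr)\bigr|=0\qquad\text{for all }x\in X.
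\end{equation}
There is an $\omega$ for which $\mu_\omega$ is non-zero, has finite $a$-energy, and is carried by $X\cap h^{-1}(\omega)$. Choose a compact set $F\subseteq X\cap h^{-1}(\omega)$ with $\mu_\omega(F)>0$. Then $\dim_HF\ge a>\alpha_n$. But \eqref{nullfibre} gives $|d_x(F)|=0$ for every $x\in F$, contrary to the definition of $\alpha_n$.
\end{proof}

\section{Examples}\label{examples}

We keep $\mu$, $b$, $G$, $Y_t$ and $T$ from the proof of Theorem \ref{main}. Note that $\mu_{x,t}$ has no atoms when $(x,t)\in G$.

\begin{eg}[\textbf{Isosceles triangles}]
Under the hypotheses of Corollary \ref{iso}, Theorem \ref{second} or Theorem \ref{main}(c) gives a sphere $S(x,t)$, with $x\in E$, containing infinitely many points of $E$. Two of these points are not antipodal. Together with $x$ they form the required triangle.
\end{eg}

\begin{eg}[\textbf{Trees}]
We prove Corollary \ref{trees}. Take $b>s'$ and $t\in T$. List the vertices of the tree so that each one after the first is adjacent to exactly one earlier vertex, its parent. Choose the first point according to the normalized restriction of $\mu$ to $Y_t$. Choose each later point according to $\mu_{x,t}$, where $x$ is the position of its parent. Almost surely all the points lie in $Y_t$ and are distinct, so they form a copy with gap $t$.

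We claim that the distribution of the first $j+1$ points vanishes on sets of dimension less than $b+j\gamma$. This is clear for $j=0$. Let $j\ge1$, and let $N\subseteq\rr^{nj}\times\rr^n$ be a Borel set of dimension less than $b+j\gamma$. Choose positive $u<b+(j-1)\gamma$ and $v<\gamma$ with $\mathcal H^{u+v}(N)=0$. By Eilenberg's inequality \cite[2.10.25]{Federer}, the sections of $N$ in the last variable are $\mathcal H^v$-null outside an $\mathcal H^u$-null subset of $\rr^{nj}$. The inductive hypothesis and Proposition \ref{key}(b) show that $N$ has probability zero. Taking $j=k$ gives the dimension bound.
\end{eg}

\begin{eg}[\textbf{Prescribed ratios}]
We prove Corollary \ref{ratios} for a tree with $k\ge1$ edges. Let $\sigma_r$ be the distribution of $(x,|x-y|/r)$. Its density is $rp(x,rt)$, so continuity of dilations in $L^1$ gives $\|\sigma_r-\sigma\|\to0$ as $r\to1$. Choose $\eta$ so that this norm is at most $\varepsilon=1/(4k^2)$ when $|r-1|<\eta$.

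Choose the root and the length $t$ jointly according to $\sigma$. Along an edge $e$ with parent at $x$, choose the next point according to $\mu_{x,r_et}$. By \eqref{stationary}, this step preserves $\sigma_{r_e}$. It therefore increases the distance between $\sigma$ and the distribution of (point, $t$) by at most $2\varepsilon$.

So for each edge $e$, the pair (parent, $t$) has distribution within $2k\varepsilon$ of $\sigma_{r_e}$. The condition $(x,r_et)\in G$ then fails with probability at most $2k\varepsilon$. With probability at least $1-2k^2\varepsilon=1/2$ it holds for all edges, and we almost surely obtain a copy with lengths $r_et$. The distribution of $t$ is absolutely continuous, so these lengths $t$ fill a set of positive measure.
\end{eg}

\begin{eg}[\textbf{Cycles and subdivisions}]
Finally we prove Corollary \ref{cycles}. Theorem \ref{main} applies, and we may take $b>(n+1)/2$. For almost every $t$, the measure
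\[
dm_t(x,y)=p(x,t)\,d\mu_{x,t}(y)\,d\mu(x)
\]
is finite, symmetric, and carried by $Y_t\times Y_t$. It is non-zero for a set of $t$ of positive measure.

Let $\tau_t$ be surface measure on $S(0,t)$. We use the standard bounds
\[
|\widehat{\tau_t}(\xi)|\le C_t(1+|\xi|)^{-(n-1)/2},\qquad
\int_{|\xi|\le R}|\widehat{f\mu}(\xi)|^2\,d\xi\le CR^{n-b}\|f\|_{L^2(\mu)}^2,
\]
as in \cite{BIT}. For real continuous $f,g$, both sides of
\begin{equation}\label{fourier}
\int f(x)g(y)\,dm_t(x,y)=\int\widehat{\tau_t}(\xi)\,\widehat{f\mu}(\xi)\,\overline{\widehat{g\mu}(\xi)}\,d\xi
\end{equation}
are densities of the image of $f\mu\times g\mu$ under the distance map. They therefore agree for almost every $t$, simultaneously for a countable dense family of $f,g$. Fix such a $t$, for which $m_t$ is non-zero and has the properties above.

Split the right side of \eqref{fourier} into the unit ball and dyadic annuli. The $j$th piece defines an operator on $L^2(\mu)$ with norm $O(2^{-j(b-(n+1)/2)})$. Its kernel, and hence its Hilbert--Schmidt norm, is $O(2^{jn})$. By interpolation, the Schatten $q$-norms of the pieces are summable for large $q$. Thus
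\[
Af(x)=p(x,t)\int f\,d\mu_{x,t}
\]
defines a non-zero bounded self-adjoint operator, and $A^L$ is Hilbert--Schmidt for all $L\ge q/2$. Write $K_L\ge0$ for its kernel.

Since $K_L\ne0$, there is a rectangle $Q\times Q'$ on more than three quarters of which, in $\mu\times\mu$ measure, $K_L$ is positive. The set
\[
U=\bigl\{x\in Q:\ \mu\{z\in Q':K_L(x,z)>0\}>\tfrac12\mu(Q')\bigr\}
\]
has positive measure. For $x,y\in U$,
\[
K_{2L}(x,y)=\int K_L(x,z)K_L(y,z)\,d\mu(z)>0.
\]

Consider the finite measure on paths
\[
d\mu(x_0)\prod_{i=0}^{2L-1}p(x_i,t)\,d\mu_{x_i,t}(x_{i+1}).
\]
It is invariant under reversal, since $A$ is self-adjoint, and its endpoints have density $K_{2L}$. Almost every path has gap $t$ and distinct vertices.

Condition on the endpoints. For $1\le i\le L$, the distribution of $x_i$ is obtained from the $i$-step measure starting at $x_0$ by multiplying by $K_{2L-i}(x_i,x_{2L})$ and normalizing. The $i$-step measure has no atoms, so neither does this distribution. By reversal, the same holds for $L<i<2L$.

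Now place the vertices of the given finite graph independently according to the normalized restriction of $\mu$ to $U$. Join adjacent vertices by independent paths conditioned on those endpoints. Since no interior vertex has an atom, almost surely all the points are distinct. They form the required copy with gap $t$.
\end{eg}

\end{document}
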